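\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thr}{Theorem}[section]
\newtheorem{lem}[thr]{Lemma}
\newtheorem{prop}[thr]{Proposition}
\newtheorem{cor}[thr]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thr]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\DeclareMathOperator{\D}{D}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sL}{\mathscr{L}}

\begin{document}

\title[Strong $W\!$-graph ideals]{Strong $W\!$-graph ideals and Nguyen's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Nguyen's conjecture that in type $A$ every $W\!$-graph ideal is
strong, so that its $W\!$-graph is a quotient of a parabolic Kazhdan--Lusztig
$W\!$-graph. We also find the exact range of this statement: it holds in a
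Coxeter group of finite rank if and only if every irreducible component has
type $A_n$, or type $I_2(p)$ with $p$ prime.
\end{abstract}

\maketitle

\section{Introduction}

Let $(W,S)$ be a Coxeter system with Hecke algebra $\cH$. Kazhdan and Lusztig
\cite{KL} described the regular representation of $\cH$ by a $W\!$-graph, and
Deodhar \cite{Deo} did the same for modules induced from one-dimensional
representations of a parabolic subgroup $W_J$. Howlett and Nguyen \cite{HN}
extended these constructions to certain pairs $(\sI,J)$, called
\emph{$W\!$-graph ideals}, in which $\sI$ is an ideal of the left weak order
contained in the set $D_J$ of minimal coset representatives. Their main theorem
attaches a $W\!$-graph to each such pair. Its hypothesis is the existence of a
suitable module, and it leaves open both which pairs satisfy this hypothesis
and which graphs result.

One source of examples was found by Nguyen \cite{Ng1}. If the
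Kazhdan--Lusztig basis elements indexed by $D_J\setminus\sI$ span a submodule
of Deodhar's module, then $(\sI,J)$ is a $W\!$-graph ideal. Ideals of this kind
are called \emph{strong}. In \cite{HN2} the $W\!$-graph ideals of the finite
dihedral groups were listed, and the problem of describing $W\!$-graph ideals
was recorded as open even in type~$A$. In that type Nguyen \cite{Ng2} proved
that $\sI w_J$ is always a union of left cells, and classified the $W\!$-graph
ideals generated by one element. He also reported an example of Howlett showing
that an ideal which is a union of left cells need not be a $W\!$-graph ideal.
He conjectured \cite[Section~2]{Ng2} that every $W\!$-graph ideal in type $A$
is strong.

Our first result, Theorem~\ref{thm:A}, proves this conjecture for all ranks and
all~$J$. The $W\!$-graph ideals of type $A$ are therefore exactly the nonempty
upper sets of left cells in $D_Jw_J$, and their graphs are full subgraphs of
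the Kazhdan--Lusztig graph. In particular their edge weights are nonnegative.
The proof studies the most singular term at $q=0$ of the natural map from
Deodhar's module to the module of the ideal. This term commutes with the star
operations of \cite[Section~4]{KL}, and a comparison with the Bruhat order
forces it to be diagonal.

Our second result, Theorem~\ref{thm:all}, decides the same question in every
Coxeter group of finite rank. All $W\!$-graph ideals are strong if and only if
every irreducible component is of type $A_n$, or of type $I_2(p)$ with $p$
prime. Nonnegativity also fails in general, as we show in type~$F_4$. We do not
attempt to list all the $W\!$-graph ideals of the remaining groups.

Sections~\ref{sec:cox} and~\ref{sec:ideals} fix notation and give a criterion
for an ideal to be strong, and Section~\ref{sec:ex} contains two small
examples. The conjecture is proved in Section~\ref{sec:A}.
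Section~\ref{sec:constr} gives methods of constructing $W\!$-graph ideals, which
are applied in Section~\ref{sec:not} to complete the classification.

\section{Coxeter groups and Hecke algebras}\label{sec:cox}

Throughout, $S$ is finite. We write $l$ for the length, $\le$ for the Bruhat
order and $m(s,t)$ for the order of $st$. An \emph{ideal} is a nonempty subset
of $W$ closed under taking suffixes. For $J\subseteq S$, let $D_J$ be the set
of shortest representatives of the cosets $wW_J$, and let $w_J$ be the longest
element of $W_J$ when that group is finite. If $w\in D_J$ and $s\in S$, then
either $sw\in D_J$ or $sw=wr$ for some $r\in J$ \cite[Lemma~2.1]{Deo}. Put
\[
\D(w)=\{\,s\in S\mid sw<w\text{ or }sw\notin D_J\,\}.
\]
If $W_J$ is finite, this is the left descent set of $ww_J$. An element with
left descents $r$ and $s$ is the longest in its $\langle r,s\rangle$-coset, so
in this case
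\begin{equation}\label{eq:desc}
\D(w)\setminus\{s\}\subseteq\D(sw)\qquad\text{whenever }sw<w.
\end{equation}

Let $\cA=\mathbb Z[q,q^{-1}]$ and $\cA^+=\mathbb Z[q]$. The $\cA$-algebra $\cH$
has its usual basis $(T_w)$, normalized by $T_s^2=1+(q-q^{-1})T_s$. Its bar
involution is given by $\overline q=q^{-1}$ and $\overline{T_s}=T_s^{-1}$. We
put
\[
\theta_s=T_s-q,\qquad \delta=-q-q^{-1}.
\]
Consider a graph with integer edge weights $\mu(u,v)$, in which each vertex $v$
has a colour $\D(v)\subseteq S$. It is a \emph{$W\!$-graph} if the formulas
\begin{equation}\label{eq:wg}
\theta_sv=\begin{cases}
\delta v&\text{if }s\in\D(v),\\
\sum_{\{u\,\mid\, s\in\D(u)\}}\mu(u,v)u&\text{if }s\notin\D(v)
\end{cases}
\end{equation}
define an action of $\cH$ on the free $\cA$-module on the vertices. The
quadratic relations always hold, so only the braid relations are in question.
The semilinear involution fixing the vertices is compatible with the bar
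involution of~$\cH$.

\section{$W\!$-graph ideals}\label{sec:ideals}

\begin{defn}[{\cite[Definition~5.1]{HN}}]\label{def}
Let $\sI\subseteq D_J$ be an ideal. The pair $(\sI,J)$ is a \emph{$W\!$-graph
ideal} if there is an $\cH$-module $\sS$ with an $\cA$-basis
$(b_w\mid w\in\sI)$ such that the following hold.
\begin{itemize}
\item[(i)] For some $r^s_{y,w}\in q\cA^+$,
\[
T_sb_w=\begin{cases}
b_{sw}&\text{if }w<sw\in\sI,\\
b_{sw}+(q-q^{-1})b_w&\text{if }sw<w,\\
-q^{-1}b_w&\text{if }sw\notin D_J,\\
qb_w-\sum_{y\in\sI,\;y<sw}r^s_{y,w}b_y&\text{if }sw\in D_J\setminus\sI.
\end{cases}
\]
\item[(ii)] There is a semilinear involution of $\sS$ fixing $b_1$ and
satisfying $\overline{h\alpha}=\overline h\,\overline\alpha$ for all $h\in\cH$
and $\alpha\in\sS$.
\end{itemize}
\end{defn}

Let $\sL$ be the $\cA^+$-span of the $b_w$. The last case of (i) says just that
$T_sb_w$ lies in $q\sL$ and involves only $b_y$ with $y<sw$. The following is
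proved in \cite[Section~7]{HN}.

\begin{thr}[Howlett--Nguyen]\label{thm:HN}
The module $\sS$ has a unique bar-invariant basis $(c_w\mid w\in\sI)$ with
$b_w=c_w+q\sum_{y<w}q_{y,w}c_y$ and $q_{y,w}\in\cA^+$. It is the vertex set of
a $W\!$-graph $\Gamma(\sI,J)$ with colours $\D(w)$ and symmetric edge weights
$\mu_{y,w}=q_{y,w}(0)$, for $y<w$. We have $\mu_{w,sw}=1$ if $w<sw\in\sI$, and
for $s\notin\D(w)$,
\[
\theta_sc_w=c_{sw}+\sum_{y<w,\;s\in\D(y)}\mu_{y,w}c_y,
\]
where $c_{sw}$ is omitted if $sw\notin\sI$.
\end{thr}

The $c_w$ form an $\cA^+$-basis of $\sL$, so the only bar-invariant element of
$q\sL$ is~$0$.

The pair $(D_J,J)$ is a $W\!$-graph ideal \cite[Sections~8 and~9]{HN}. Its
module $M$ is Deodhar's, induced from the representation $T_r\mapsto-q^{-1}$ of
the Hecke algebra of~$W_J$. For $M$ we write $m_w$, $C_w$ and $\sL_M$ in place
of $b_w$, $c_w$ and~$\sL$.

\begin{defn}
A $W\!$-graph ideal $(\sI,J)$ is \emph{strong} if the $C_x$ with
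$x\in D_J\setminus\sI$ span an $\cH$-submodule of~$M$.
\end{defn}

In the language of \cite{HN2,Ng2}, this says that $(\sI,J)$ is a strong
$W\!$-graph subideal of $(D_J,J)$.

For any $W\!$-graph ideal there is a surjective homomorphism
$\varphi\colon M\to\sS$ with $\varphi(m_x)=T_xb_1$, and it commutes with the
bar involutions. By (i), $T_sb_z$ involves only $b_y$ with $y\le\max(z,sz)$.
Induction on $l(x)$ and the lifting property of the Bruhat order therefore give
\begin{equation}\label{eq:supp}
\varphi(m_x)\in\sum_{y\in\sI,\;y\le x}\cA\, b_y .
\end{equation}

\begin{prop}\label{prop:crit}
For a $W\!$-graph ideal $(\sI,J)$ the following are equivalent:
\begin{itemize}
\item[(a)] $(\sI,J)$ is strong;
\item[(b)] $T_xb_1\in q\sL$ for all $x\in D_J\setminus\sI$;
\item[(c)] $\varphi(C_w)=c_w$ for $w\in\sI$, and $\varphi(C_x)=0$ for
$x\in D_J\setminus\sI$.
\end{itemize}
\end{prop}

\begin{proof}
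Each of (b) and (c) gives $\varphi(\sL_M)\subseteq\sL$, and hence
$\varphi(C_w)\equiv\varphi(m_w)$ modulo $q\sL$. As $\varphi(C_w)$ is
bar-invariant, (b) and (c) are equivalent. Also (c) identifies the span of the
$C_x$, $x\notin\sI$, with $\ker\varphi$, and so implies~(a).

Assume (a). We prove (c) by induction on $l(w)$, the case $w=1$ being clear.
Let $w=sx>x$. If $x\in\sI$, then $\varphi(m_w)=T_sb_x$ equals $b_w$ or lies in
$q\sL$, according as $w\in\sI$ or not. By induction
$\varphi(C_w)\equiv\varphi(m_w)$, and bar-invariance gives the claim. If
$x\notin\sI$, then $w\notin\sI$, and by (a) the element $\theta_sC_x-C_w$ is a
combination of $C_y$ with $y<x$ and $y\notin\sI$. So $\varphi(C_w)=0$.
\end{proof}

\section{Two examples}\label{sec:ex}

Let $W$ have type $D_4$, with central node $t$ and $J=\{s_1,s_2,s_3\}$ the set
of the other nodes. The graph with two vertices $c_1$ and $c_t$, coloured $J$
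and $\{t\}$ and joined by an edge of weight~$1$, is a $W\!$-graph. Indeed, it
is obtained from a two-dimensional cell of type $A_2$ by letting all the
$T_{s_i}$ act as one generator. Put $b_1=c_1$ and $b_t=T_tb_1=c_t+qc_1$. Then
$T_{s_i}b_t=qb_t-q^2b_1$, so $(\{1,t\},J)$ is a $W\!$-graph ideal. However,
\[
T_{s_1s_2s_3t}\,b_1=q^3c_t+(q^2-1)c_1\notin q\sL,
\]
so it is not strong. This is akin to the fact, noted by Green and Losonczy
\cite{GL}, that in type $D_4$ the kernel of the Temperley--Lieb quotient is not
spanned by Kazhdan--Lusztig basis elements.

Now let $W$ have type $F_4$, with $s_1,\dots,s_4$ numbered along the diagram.
Put $K=\{s_1,s_2,s_3\}$ and $J=\{s_1,s_2\}$. Since $m(s_2,s_3)=4$, the pair
$(\{1\},J)$ is a $W_K$-graph ideal, and so $(D_K,J)$ is a $W\!$-graph ideal by
\cite[Theorem~9.2]{HN}. Let $w=s_2s_3s_4$. The colours of $1$, $s_4$, $s_3s_4$
and $w$ are $\{s_1,s_2\}$, $\{s_1,s_2,s_4\}$, $\{s_1,s_3\}$ and $\{s_2\}$.
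Theorem~\ref{thm:HN} gives, in turn,
\[
b_{s_4}=c_{s_4}+qc_1,\qquad
b_{s_3s_4}=c_{s_3s_4}+qc_{s_4}+q^2c_1,\qquad
b_w=c_w+qc_{s_3s_4}-qc_1 .
\]
Thus $\mu_{1,w}=-1$. This negative weight does enter the action, because
$s_1\in\D(1)\setminus\D(w)$.

\section{$W\!$-graph ideals in type $A$}\label{sec:A}

In this section $W$ is finite and $(\sI,J)$ is a $W\!$-graph ideal. Let $d\ge0$
be the least integer with $q^d\varphi(\sL_M)\subseteq\sL$. Then $q^d\varphi$
induces a nonzero map
\[
\Phi\colon\sL_M/q\sL_M\to\sL/q\sL,\qquad
\Phi(m_w)=\sum_{y\in\sI}a(y,w)\,b_y,
\]
with $a(y,w)\in\mathbb Z$. Set $a(y,w)=0$ for $y\notin\sI$. Our aim is to show
that $a(y,w)=0$ unless $y=w$. Note that $\Phi$ commutes with the action of any
element of $\cH$ that preserves both $\sL_M$ and~$\sL$.

Define operators $E_s$ and $P_s$ on $\sS$ as follows. Let $E_sb_w=b_w$ if
$s\in\D(w)$, let $P_sb_w=b_{sw}$ if $sw\in\sI$, and let both be zero otherwise.
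Definition~\ref{def}\,(i) shows that
\begin{equation}\label{eq:exp}
T_s=-q^{-1}E_s+P_s+qR_s,
\end{equation}
where $R_s$ preserves $\sL$. The same holds for $M$, with $D_J$ in place
of~$\sI$.

\begin{lem}\label{lem:lead}
Suppose that $a(y,w)\ne0$. Then $y\le w$ and $\D(y)=\D(w)$. If $sw<w$ and
$y\not\le sw$, then $a(sy,sw)=a(y,w)$.
\end{lem}

\begin{proof}
The inequality is \eqref{eq:supp}. The element $-qT_s$ preserves both lattices
and induces $E_s$ modulo $q$. Hence $\Phi E_s=E_s\Phi$ for all $s$, which gives
$\D(y)=\D(w)$. For the last claim, apply \eqref{eq:exp} to
$q^d\varphi(m_w)=T_s\,q^d\varphi(m_{sw})$ and take the coefficient of $b_y$. By
\eqref{eq:supp}, $b_y$ does not occur in $\varphi(m_{sw})$. So the term
$-q^{-1}E_s$ contributes nothing, and modulo $q$ only the contribution
$a(sy,sw)$ of $P_s$ remains.
\end{proof}

Fix $s,t\in S$ with $m(s,t)\ge3$. If $w\in D_J$ and $\D(w)$ contains exactly
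one of $s$ and $t$, let $N(w)$ be the set of $z\in\{sw,tw\}\cap D_J$ such that
$\D(z)$ contains the other one only. These are the neighbours of $w$ in its
string, in the sense of \cite[Section~10]{Lu2}.

\begin{lem}\label{lem:tau}
There are operators $\tau$ on $\sL_M/q\sL_M$ and $\sL/q\sL$ such that
$\Phi\tau=\tau\Phi$ and, whenever $\D(w)$ contains exactly one of $s$ and $t$,
\[
\tau m_w=\sum_{z\in N(w)}m_z,\qquad
\tau b_w=\sum_{z\in N(w)\cap\sI}b_z\quad(w\in\sI).
\]
\end{lem}

\begin{proof}
Since $E_s$ and $E_t$ commute, \eqref{eq:exp} shows that
$\sigma=q(T_sT_t-T_tT_s)$ preserves both lattices and induces
\[
E_tP_s+P_tE_s-E_sP_t-P_sE_t
\]
modulo $q$. If $\D(w)\cap\{s,t\}=\{s\}$, this operator sends $b_w$ to
$E_tP_sb_w+(1-E_s)P_tb_w$, which is the required sum. If
$\D(w)\cap\{s,t\}=\{t\}$, we get the negative of the required sum. The same
holds in $M$. So we may take $\tau=\sigma(E_s-E_t)$.
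\end{proof}

If $m(s,t)=3$, then $N(w)$ has a single element $w^*$, and $w^{**}=w$. Take the
coefficient of $b_y$ in $\Phi(m_w)=\tau\Phi(m_{w^*})$. For $w$ as in
Lemma~\ref{lem:tau}, this gives
\begin{equation}\label{eq:star}
a(y,w)\ne0\quad\Longrightarrow\quad a(y^*,w^*)=a(y,w).
\end{equation}

Now let $W_1$ be an irreducible component of $W$, so that $W=W_1\times W'$.
Write $\dot w$ for the component of $w$ in $W_1$. Minimal coset
representatives, descents and the Bruhat order are all computed componentwise.

\begin{prop}\label{prop:A}
If $W_1$ has type $A_{n-1}$ and $a(y,w)\ne0$, then $\dot y=\dot w$.
\end{prop}

\begin{proof}
Identify $W_1$ with the symmetric group on $\{1,\dots,n\}$, with
$s_i=(i,i+1)$. The orbits of $W_J\cap W_1$ are intervals, which we number
$1,2,\dots$ from left to right. Let $\nu_k$ be the size of the $k$-th. For
$w\in D_J$, form the word $f(w)=f_1\cdots f_n$ in which $f_i$ is the number of
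the interval containing $\dot w^{-1}(i)$. This word determines $\dot w$, and
$f(1)$ is weakly increasing. Left multiplication by $s_i$ swaps $f_i$ and
$f_{i+1}$. We have $s_i\in\D(w)$ if and only if $f_i\ge f_{i+1}$, and $s_iw<w$
if and only if $f_i>f_{i+1}$. Let $n_w(k,p)$ be the number of letters at most
$k$ among the first $p$ letters of $f(w)$. The usual criterion for the Bruhat
order \cite[Theorem~2.1.5]{BB} gives
\begin{equation}\label{eq:bru}
y\le w\quad\Longrightarrow\quad n_y(k,p)\ge n_w(k,p)\text{ for all }k,p.
\end{equation}
Suppose that three consecutive letters $\alpha\beta\gamma$ satisfy
$\alpha<\beta\ge\gamma$. The corresponding star operation is the Knuth move
\begin{equation}\label{eq:knuth}
\alpha\beta\gamma\mapsto\beta\alpha\gamma\quad\text{if }\alpha<\gamma,\qquad
\alpha\beta\gamma\mapsto\alpha\gamma\beta\quad\text{if }\gamma\le\alpha.
\end{equation}

Put $\omega_k(w)=\sum_{f_i=k}2^i$. Suppose the proposition is false. Among the
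pairs with $a(y,w)\ne0$ and $\dot y\ne\dot w$, choose one for which
$(\omega_1(w),\omega_2(w),\dots)$ is lexicographically least. Since
$\dot y<\dot w$, we have $f(w)\ne f(1)$. Let $k$ be the least letter that does
not occupy the same positions in $f(w)$ as in $f(1)$, and put
$h=\nu_1+\dots+\nu_{k-1}$. The letters less than $k$ fill the first $h$
positions of $f(w)$, and by \eqref{eq:bru} they also fill those of $f(y)$. Let
$p$ be the position of the last $k$ in $f(w)=f_1\cdots f_n$.

We claim that $f_{h+1}\ge\dots\ge f_p$. If not, let $r<p$ be largest with
$r>h$ and $f_r<f_{r+1}$. Then $f_{r+1}>k$, so $r+2\le p$, and
$f_{r+1}\ge\dots\ge f_p$. Apply \eqref{eq:knuth} in positions $r,r+1,r+2$. The
new word has a strict increase from position $r+1$ to position $r+2$, and its
letter in position $r+2$ is at least $f_{r+2}$. So we may apply
\eqref{eq:knuth} again one place to the right, and continue until we have
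applied it in positions $p-2,p-1,p$. In this last move $\gamma=k\le\alpha$, so
the letter $\beta>k$ arrives in position $p$. Every $k$ is now to the left of
position $p$. Thus $\omega_k$ has decreased, while $\omega_1,\dots,\omega_{k-1}$
are unchanged. Apply the same star operations to $y$. By \eqref{eq:star} the
new pair has a nonzero coefficient, and its components in $W_1$ are still
distinct because star operations are injective. This contradicts minimality and
proves the claim.

It follows that the letters $k$ of $f(w)$ occupy the positions $j+1,\dots,p$,
where $j=p-\nu_k$. By the choice of $k$ we have $j>h$, and so $f_j>k$. By
\eqref{eq:bru}, every $k$ of $f(y)$ lies among the first $p$ positions. Since
$\D(y)=\D(w)$, the word $f(y)$ is weakly decreasing from position $h+1$ to
position $p$. So its letters $k$ also occupy the positions $j+1,\dots,p$. Now
$s_jw<w$, and
\[
n_y(k,j)=h<h+1=n_{s_jw}(k,j),
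\]
so $y\not\le s_jw$. Lemma~\ref{lem:lead} gives $a(s_jy,s_jw)\ne0$. But
$s_j\dot y\ne s_j\dot w$, and passing from $w$ to $s_jw$ decreases $\omega_k$
and fixes $\omega_1,\dots,\omega_{k-1}$. This contradicts minimality again.
\end{proof}

\begin{prop}\label{prop:I}
If $W_1=\langle s,t\rangle$ has type $I_2(p)$ with $p$ an odd prime, and
$a(y,w)\ne0$, then $\dot y=\dot w$.
\end{prop}

\begin{proof}
If $\D(w)$ contains both or neither of $s$ and $t$, this fact determines
$\dot w$, and Lemma~\ref{lem:lead} gives the result. Otherwise $w=x_jw'$, where
$w'\in W'$ and $x_1<\dots<x_{p-1}$ is a string in $W_1$, so that the neighbours
of $x_i$ are those of $x_{i-1}$ and $x_{i+1}$ that exist. Here $l(x_1)\le1$,
and no smaller element of $D_J\cap W_1$ has the same descents as $x_1$. So
Lemma~\ref{lem:lead} gives
\[
\Phi(m_{x_1w'})=\sum_{y'\in W'}\alpha_{y'}b_{x_1y'}
\]
for some integers $\alpha_{y'}$. Define polynomials by $U_0=1$, $U_1=X$ and
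$U_i=XU_{i-1}-U_{i-2}$. Then $m_{x_jw'}=U_{j-1}(\tau)m_{x_1w'}$ and
$U_{p-1}(\tau)m_{x_1w'}=0$.

Suppose that $\alpha_{y'}\ne0$. As $\sI$ is an ideal, there is a $k\ge1$ such
that $x_iy'\in\sI$ exactly when $i\le k$. The $b_{x_iy'}$ with $i\le k$ span a
$\tau$-stable subgroup, generated under $\tau$ by $b_{x_1y'}$, on which $\tau$
has minimal polynomial $U_k$. These subgroups are independent for distinct
$y'$, so $U_k$ divides $U_{p-1}$. The roots of $U_k$ are the numbers
$2\cos(i\pi/(k+1))$ with $1\le i\le k$. Hence $k+1$ divides $p$, and so
$k=p-1$. Applying $U_{j-1}(\tau)$ now gives
$\Phi(m_w)=\sum\alpha_{y'}b_{x_jy'}$.
\end{proof}

\begin{thr}\label{thm:A}
Suppose that every irreducible component of $W$ has type $A_n$, or type
$I_2(p)$ with $p$ prime. Then every $W\!$-graph ideal is strong.
\end{thr}

\begin{proof}
By Propositions~\ref{prop:A} and~\ref{prop:I}, $a(y,w)\ne0$ implies
$y=w\in\sI$. Since $\Phi\ne0$, there is such a $w$, and $\varphi(m_w)=b_w$ then
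forces $d=0$. For $x\in D_J\setminus\sI$ we have $\Phi(m_x)=0$, which now means
that $T_xb_1\in q\sL$. Apply Proposition~\ref{prop:crit}.
\end{proof}

\begin{rem}
The involution of Definition~\ref{def}\,(ii) was used only in the last
sentence of this proof. For these groups, condition (i) alone implies that
$T_xb_1\in q\sL$ for every $x\in D_J\setminus\sI$.
\end{rem}

Let $\preceq$ be the Kazhdan--Lusztig left preorder on $W$, in which $1$ is the
largest element.

\begin{cor}\label{cor:A}
Let $W$ have type $A$, and let $\sI$ be a nonempty subset of $D_J$. Then
$(\sI,J)$ is a $W\!$-graph ideal if and only if
\[
y\in\sI,\quad x\in D_J,\quad yw_J\preceq xw_J\quad\Longrightarrow\quad x\in\sI .
\]
In this case the polynomials $q_{y,w}$ are those of $(D_J,J)$, and
$\Gamma(\sI,J)$ is the full subgraph of the Kazhdan--Lusztig graph on
$\sI w_J$. In particular its edge weights are nonnegative.
\end{cor}

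\begin{proof}
The map $x\mapsto xw_J$ identifies $\Gamma(D_J,J)$ with the full subgraph of
the Kazhdan--Lusztig graph on $D_Jw_J$ \cite[Proposition~5.13]{HN2}. So the
displayed condition says that the $C_x$ with $x\notin\sI$ span a submodule. It
is sufficient by \cite[Theorem~4.4]{Ng1} and necessary by Theorem~\ref{thm:A}.
To compare the polynomials, apply $\varphi$ to the expansion of $m_w$ in the
$C_y$ and use Proposition~\ref{prop:crit}\,(c). The Kazhdan--Lusztig weights
are nonnegative by \cite{KL2}.
\end{proof}

\section{Constructing $W\!$-graph ideals}\label{sec:constr}

The group $W$ may now be infinite. We first show that the property in
Theorem~\ref{thm:A} passes to parabolic subgroups.

\begin{lem}\label{lem:ind}
Let $K\subseteq S$. If $W_K$ has a $W_K$-graph ideal that is not strong, then
$W$ has a $W\!$-graph ideal that is not strong.
\end{lem}

\begin{proof}
Let $(\sI_0,J)$ be such an ideal, with standard basis $(b^0_z)$. By
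\cite[Theorem~9.2]{HN}, $(D_K\sI_0,J)$ is a $W\!$-graph ideal, whose module is
the induced module with basis $b_{vz}=T_v\otimes b^0_z$, for $v\in D_K$ and
$z\in\sI_0$. For $x\in W_K$ we have $T_xb_1=1\otimes T_xb^0_1$. So an element
violating Proposition~\ref{prop:crit}\,(b) for $\sI_0$ also violates it for
$D_K\sI_0$.
\end{proof}

\begin{lem}\label{lem:quot}
Let $\sI\subseteq D_J$ be an ideal. Let $N$ be a bar-stable submodule of $M$
with an $\cA$-basis $(k_x\mid x\in D_J\setminus\sI)$, where
$k_x\in m_x+\sum_{y<x}\cA^+m_y$. Suppose that $k_x\equiv m_x$ modulo $q\sL_M$
whenever $sx\in\sI$ for some $s\in S$. Then $(\sI,J)$ is a $W\!$-graph ideal
with module $M/N$, and $\varphi(\sL_M)=\sL$.
\end{lem}

\begin{proof}
By triangularity, the images $b_w$ of the $m_w$ with $w\in\sI$ form a basis of
$M/N$, and the image of each $m_x$ is an $\cA^+$-combination of the $b_y$ with
$y\le x$. If $w\in\sI$ and $sw\in D_J\setminus\sI$, then $T_sb_w$ is the image
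of $m_{sw}-k_{sw}$. So it lies in $q\sL$ and involves only $b_y$ with $y<sw$.
The other formulas, and the involution, are inherited from~$M$.
\end{proof}

For an ideal $\sI\subseteq D_J$, let $\Gamma_0(\sI,J)$ be the graph with
vertices $c_w$ $(w\in\sI)$ and colours $\D(w)$, in which $\mu(c_y,c_w)$ is $1$
if $yw^{-1}\in S$ and is $0$ otherwise.

\begin{lem}\label{lem:weak}
Suppose that $W_J$ is finite and that $\Gamma_0(\sI,J)$ is a $W\!$-graph.
Suppose also that $l(w)-l(y)$ is even whenever $y<w$ in $\sI$ and
$\D(w)\subsetneq\D(y)$. Then $(\sI,J)$ is a $W\!$-graph ideal. Its module is
that of $\Gamma_0(\sI,J)$, with $b_w=T_wc_1$, and $\sL$ is the $\cA^+$-span of
the~$c_w$.
\end{lem}

\begin{proof}
Put $b_w=T_wc_1$. The first three formulas of Definition~\ref{def}\,(i) are
then automatic. We show by induction on $l(w)$ that
$b_w=c_w+q\sum_{y<w}q_{y,w}c_y$ with $q_{y,w}\in\cA^+$, and that the fourth
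formula holds. Suppose that $b_w$ has this form, and let $s\notin\D(w)$. By
\eqref{eq:desc}, the only neighbour above $w$ that can occur in $\theta_sc_w$
is $sw$. Hence $T_sb_w$ is the sum of $c_{sw}$ (omitted if $sw\notin\sI$) and
an $\cA^+$-combination of $c_y$ with $y<sw$. Modulo $q$, this combination is
\[
\sum_{y<w,\;s\in\D(y)}\bigl(\mu(c_y,c_w)-q_{y,w}(0)\bigr)c_y .
\]
It suffices to show that each coefficient here vanishes.

Edges join elements whose lengths differ by one. So the coefficient of $c_y$ in
$b_w$ involves only powers $q^i$ with $i\equiv l(w)-l(y)$ modulo~$2$. If
$l(w)-l(y)$ is even, both terms therefore vanish. If it is odd, the hypothesis
provides $t\in\D(w)\setminus\D(y)$. By \eqref{eq:desc}, $\mu(c_y,c_w)$ is $1$
if $y=tw$ and $0$ otherwise. Since $t\notin\D(y)$, applying $T_t$ to any vector
multiplies its coefficient of $c_y$ by $q$. If $tw<w$, then $b_w=T_tb_{tw}$, so
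$q_{y,w}$ is the coefficient of $c_y$ in $b_{tw}$, and this has the required
constant term. If $tw\notin D_J$, then $T_tb_w=-q^{-1}b_w$, so $q_{y,w}=0$;
also $y\ne tw$.

Finally, the involution fixing all the $c_w$ satisfies
Definition~\ref{def}\,(ii).
\end{proof}

The next lemma shortens the checking of braid relations in $\Gamma_0(\sI,J)$.
Given distinct $r,r'\in S$, let $V_i$ be the set of vertices whose colours
contain exactly $i$ of $r$ and~$r'$. Call an edge within $V_1$ \emph{mixed} if
$r$ belongs to the colour of exactly one of its ends.

\begin{lem}\label{lem:braid}
Suppose that the mixed edges divide $V_1$ into paths with $m-1$ vertices each.
Then $T_r$ and $T_{r'}$ satisfy the braid relation of length $m$ on the span of
$V_1\cup V_2$. If $V_2$ is empty, they satisfy it on the whole module.
\end{lem}

\begin{proof}
The spans of $V_2$ and $V_1\cup V_2$ give a filtration stable under $\theta_r$
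and $\theta_{r'}$. On the two outer quotients $\theta_r=\theta_{r'}$. The middle
quotient is a direct sum of the $(m-1)$-dimensional cell modules of $I_2(m)$.
So the relation holds on all three quotients. The operator
$(\theta_r-\theta_{r'})^2$ commutes with $\theta_r$ and $\theta_{r'}$. It is
zero on the outer quotients, and is $\delta^2-B^2$ on the middle one, where $B$
is the adjacency matrix of the paths. As $\delta^2-B^2$ is invertible over
$\mathbb Q(q)$, the middle quotient splits off over that field. Both assertions
follow.
\end{proof}

\section{$W\!$-graph ideals that are not strong}\label{sec:not}

The first case we need is due to Howlett and Nguyen when $m$ is finite
\cite[Theorem~9.5]{HN2}.

\begin{prop}\label{prop:dih}
If $m$ is composite or $\infty$, then $I_2(m)$ has a $W\!$-graph ideal that is
not strong.
\end{prop}

\begin{proof}
Let $k$ be a divisor of $m$ with $1<k<m$, taking $k=2$ if $m=\infty$. Let
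$J=\{s\}$, and let $\sI=\{1,t,st,\dots\}$ consist of the $k-1$ shortest
elements of $D_J$. Then $\Gamma_0(\sI,J)$ is a path coloured alternately
$\{s\}$ and $\{t\}$. It satisfies the braid relation of length $k$, and hence
that of length $m$ if $m$ is finite. So Lemma~\ref{lem:weak} applies. Let $y$
and $x$ be the elements of $D_J$ of lengths $k-2$ and $k-1$. Their colours are
distinct singletons and $\mu_{y,x}=1$, so $C_y$ occurs in $\theta_rC_x$, where
$\D(y)=\{r\}$. Since $y\in\sI$ and $x\notin\sI$, the ideal is not strong.
\end{proof}

\begin{prop}\label{prop:H3}
The group of type $H_3$ has a $W\!$-graph ideal that is not strong.
\end{prop}

\begin{proof}
Let $m(s,t)=5$, $m(t,u)=3$ and $m(s,u)=2$, and put $J=\{s,u\}$. The following
ten elements form an ideal $\sI\subseteq D_J$.
\[
\begin{array}{c|ccccc}
\text{vertex}&v_0&v_1&v_2&v_3&v_4\\
w&1&t&st&tst&utst\\
\D(w)&\{s,u\}&\{t\}&\{s\}&\{t\}&\{u\}\\[2pt]\hline
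\text{vertex}&e_0&e_1&e_2&e_3&e_4\\
w&stst&ustst&tustst&stustst&tstustst\\
\D(w)&\{s,t\}&\{s,u\}&\{t,u\}&\{s,u\}&\{t\}
\end{array}
\]
The graph $\Gamma_0(\sI,J)$ consists of the paths $v_0\cdots v_4$ and
$e_0\cdots e_4$ together with the edges $v_3e_0$ and $v_4e_1$. The hypothesis
of Lemma~\ref{lem:braid} holds for each pair of generators, with $m$ the order
of their product. It remains to check each braid relation on the corresponding
set~$V_0$.

For $\{s,u\}$ we have $V_0=\{v_1,v_3,e_4\}$. Both $\theta_s\theta_u$ and
$\theta_u\theta_s$ send these vertices to $\delta v_0$, $e_1$ and $\delta e_3$
respectively.

For $\{t,u\}$ we have $V_0=\{v_2\}$, and the relation is equivalent to
$\theta_t\theta_u\theta_t-\theta_t=\theta_u\theta_t\theta_u-\theta_u$. Both
sides kill $v_2$, since $\theta_uv_2=0$ and
$\theta_t\theta_u\theta_tv_2=v_1+v_3=\theta_tv_2$.

For $\{s,t\}$ we have $V_0=\{v_4\}$, and the relation is equivalent to
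$F(\theta_s\theta_t)\theta_s=F(\theta_t\theta_s)\theta_t$, where
$F(X)=X^2-3X+1$. Now $\theta_sv_4=e_1$ and $\theta_tv_4=v_3$, while
\begin{align*}
\theta_s\theta_t&\colon\ e_1\mapsto e_1+e_3+\delta e_0,\quad
e_3\mapsto e_1+2e_3,\quad e_0\mapsto\delta^2e_0,\\
\theta_t\theta_s&\colon\ v_3\mapsto v_3+v_1+\delta e_0,\quad
v_1\mapsto v_3+2v_1,\quad e_0\mapsto\delta^2e_0 .
\end{align*}
So both sides send $v_4$ to $(\delta^3-2\delta)e_0$.

The only pairs $y<w$ with $\D(w)\subsetneq\D(y)$ are $(v_0,v_2)$, $(v_0,v_4)$,
$(e_0,e_4)$ and $(e_2,e_4)$, and their length differences are even. By
Lemma~\ref{lem:weak}, $(\sI,J)$ is a $W\!$-graph ideal. The element $x=tstsut$
has length $6$ and lies in $D_J\setminus\sI$. Applying $T_t$, $T_u$, $T_s$,
$T_t$, $T_s$, $T_t$ in turn to $v_0$ gives
\begin{gather*}
v_1+qv_0,\qquad qv_1,\qquad q(v_0+v_2+qv_1),\qquad q(v_1+v_3+qv_0+qv_2),\\
q(v_2+e_0+qv_1+qv_3),\qquad q^2v_2-e_0 .
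\end{gather*}
Thus $T_xb_1\notin q\sL$.
\end{proof}

The next construction is modelled on Lusztig's $W\!$-graph of elements with a
unique reduced expression \cite{Lu1}.

\begin{prop}\label{prop:path}
Let $S=\{s,t,u\}$, with $m(s,u)=2$, $m(s,t)=p$ and $m(t,u)=p'$ all finite.
Suppose that $p,p'\ge5$, or that $p\ge7$ and $p'=3$. Then $W$ has a
$W\!$-graph ideal that is not strong.
\end{prop}

\begin{proof}
Put $J=\{s,u\}$. Consider the words $w$ ending in $t$ in which $t$ alternates
with letters from $J$. Let $\sI$ consist of $1$ and those $w$ for which neither
$ws$ nor $wu$ contains an alternating factor of length $p$ in $s,t$ or of
length $p'$ in $t,u$. By Tits' solution of the word problem, $wsu$ is then
reduced, and its only other reduced expression is $wus$. So $\sI$ is an ideal
in $D_J$, and for $w\ne1$ the colour $\D(w)$ consists of the first letter
of~$w$. The graph $\Gamma_0(\sI,J)$ is a tree.

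For $\{s,t\}$ and $\{t,u\}$ the set $V_2$ is empty, and by the definition of
$\sI$ the mixed edges divide $V_1$ into paths with $p-1$ and $p'-1$ vertices
respectively. For $\{s,u\}$ there are no mixed edges. If $\D(w)=\{t\}$, then
$\theta_s\theta_uc_w$ and $\theta_u\theta_sc_w$ both equal $\delta c_1$ if
$w=t$, and both vanish otherwise. So the tree is a $W\!$-graph by
Lemma~\ref{lem:braid}. If $\D(w)\subsetneq\D(y)$, then $y=1$ and $l(w)$ is
even. Hence Lemma~\ref{lem:weak} applies.

The coefficient of $c_1$ in $T_{su}c_w$ is $q^{-2}$ for $w=1$, is $q-q^{-1}$
for $w=t$, and is $0$ for all other~$w$. If $p,p'\ge5$, put $x=sutsut$. We find
\begin{align*}
T_{sut}c_1&=q(c_1+c_{st}+c_{ut}+qc_t),\\
T_{tsut}c_1&=q(2c_t+c_{tst}+c_{tut})+q^2(c_1+c_{st}+c_{ut}).
\end{align*}
So the coefficient of $c_1$ in $T_xc_1$ is $2q^2-1$.

If $p\ge7$ and $p'=3$, put $g=sutst$ and $x=gg$. Let $v_i$ be the vertex of
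length $i$ in the string $1,t,st,\dots$, with $v_i=0$ for $i>p-2$, and let
$v'=c_{utst}$. We find
\begin{align*}
T_gc_1&=q(v_4+v'+qv_3),\\
T_{tg}c_1&=q(v_3+v_5+qv_4+qv'),\\
T_{stg}c_1&=q(v_2+v_4+v_6+qv_3+qv_5+q^2v').
\end{align*}
So the coefficients of $c_1$ and $c_t$ in $T_{tstg}c_1$ are $0$ and $q$, and
the coefficient of $c_1$ in $T_xc_1$ is $q^2-1$.

In both cases the only braid moves that ever apply to the word $xsu$ are
commutations of $s$ and $u$. So this word is reduced, and
$x\in D_J\setminus\sI$. Since $T_xb_1\notin q\sL$, the ideal is not strong.
\end{proof}

\begin{prop}\label{prop:tri}
Let $S=\{s,t,u\}$, where no two generators commute and $m=m(t,u)$ satisfies
$4\le m<\infty$. Then $W$ has a $W\!$-graph ideal that is not strong.
\end{prop}

\begin{proof}
Put $J=\{t,u\}$. For $x=x'v$ with $x'\in D_J$ and $v\in W_J$, write
$\lambda(x)=l(v)$, so that $T_xm_1=(-q)^{-\lambda(x)}m_{x'}$. By
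\cite[Lemma~2.2]{Xi2}, if $S=\{r,r',r''\}$ then no element of $W$ has both a
reduced expression ending in $r$ and one ending in $r'r''$. Hence
\begin{equation}\label{eq:T1}
xs<x\quad\Longrightarrow\quad\lambda(x)\le1 .
\end{equation}
An element $x$ with right descents $s$ and $r\in J$ has a reduced expression
ending in $srs$. Then \eqref{eq:T1} applies to $xsr$, and so $\lambda(xs)\le2$.
It follows that
\begin{equation}\label{eq:T2}
\lambda(x)\ge3\quad\Longrightarrow\quad x<xs\in D_J .
\end{equation}
Put $x_0=w_Js$. By \eqref{eq:T2}, the set $X=D_Jx_0$ consists of the elements
of $D_J$ having $x_0$ as a suffix. So $\sI=D_J\setminus X$ is an ideal.

The Kazhdan--Lusztig element $\kappa=\sum_{v\in W_J}(-q)^{m-l(v)}T_v$ is
bar-invariant and satisfies $T_r\kappa=-q^{-1}\kappa$ for $r\in J$. Subtracting
a suitable bar-invariant multiple of $m_1$ from $\kappa\theta_sm_1$ gives a
bar-invariant element
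\[
k=\kappa T_sm_1+gm_1\qquad\text{with }g\in q\cA^+ .
\]
We have $T_rk=-q^{-1}k$ for $r\in J$. So the bar-stable submodule $N=\cH k$ is
spanned by the elements
\[
k_{zx_0}=T_zk=gm_z+\sum_{v\in W_J}(-q)^{m-l(v)}T_{zv}T_sm_1\qquad(z\in D_J).
\]
The term with $v=w_J$ is $m_{zx_0}$, and all other terms involve only $m_y$
with $y<zx_0$. In particular these elements form a basis of~$N$.

Consider a term with $v\ne w_J$. If $zvs>zv$, then $\lambda(zvs)\le1$ by
\eqref{eq:T1}, and $\lambda(zvs)=0$ when $l(v)=m-1$ by \eqref{eq:T2}. So the
term lies in $q\sL_M$. If $zvs<zv$, then $l(v)\le1$ and
$T_{zv}T_s=T_{zvs}+(q-q^{-1})T_{zv}$. The second summand contributes a multiple
of $q^{m-2l(v)-1}$, which lies in $q\sL_M$. So does the contribution of the
first when $l(v)=1$, since then $\lambda(zvs)\le2$. When $v=1$, the first
summand contributes $(-q)^{m-\lambda(zs)}$ times a basis element, and
$\lambda(zs)=m$ exactly when $z\in X$. Therefore, modulo $q\sL_M$,
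\begin{equation}\label{eq:tri}
k_{zx_0}\equiv\begin{cases}
m_{zx_0}&\text{if }z\notin X,\\
m_{zx_0}+m_{z'}&\text{if }z=z'x_0\text{ with }z'\in D_J.
\end{cases}
\end{equation}

Let $z=z'x_0\in X$ and $r'\in S$. If $r'z'\in D_J$, then $r'z\in D_J$. Otherwise
$r'z'=z'r$ with $r\in J$, and $r'z=z'(rw_J)s\in D_J$ by \eqref{eq:T2}. In both
cases $r'zx_0\in X$. So the second case of \eqref{eq:tri} never occurs when
$zx_0$ has a neighbour in $\sI$, and Lemma~\ref{lem:quot} shows that $(\sI,J)$
is a $W\!$-graph ideal. Taking $z=x_0$ in \eqref{eq:tri} gives
$T_{x_0x_0}b_1\equiv-b_1$ modulo $q\sL$, so it is not strong.
\end{proof}

In affine type $A$ we use the fundamental box of Lusztig \cite{Lu0}, together
with a factorization theorem of Xi \cite{Xi1} in the form given by Blasiak
\cite[Sections~3 and~4]{Bl}. The idea of factoring out the central elements
below is also mentioned in \cite{Bl}.

\begin{prop}\label{prop:aff}
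For $n\ge2$, the group of type $\widetilde A_n$ has a $W\!$-graph ideal that is
not strong.
\end{prop}

\begin{proof}
Let $W_J$ be the finite Weyl group and $W_e=\Pi\ltimes W$ the extended affine
Weyl group, whose translations $t_\nu$ are indexed by the weights of
$\mathrm{SL}_{n+1}$. Let $A_0$ be the fundamental alcove. Call $z\in W_e$
\emph{primitive} if $z^{-1}A_0$ lies in the box where all the simple roots take
values in $(0,1)$. Identify $M$ with the left ideal of $\cH$ generated by the
Kazhdan--Lusztig element of $w_J$. Let $M_e=\bigoplus_{\pi\in\Pi}\pi M$ be the
corresponding left ideal of the extended Hecke algebra, with basis $(C_x)$
indexed by the elements $x\in W_e$ that are shortest in $xW_J$.

The cited results say the following. Each such $x$ is uniquely a product
$zt_{-\nu}$ with $z$ primitive and $\nu$ dominant, and the lengths add. The
alcove $x^{-1}A_0$ lies in the translate of the box by~$\nu$. There are central
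elements $\chi_\nu$, multiplying as the irreducible characters of
$\mathrm{SL}_{n+1}$, such that $C_x=\chi_\nu C_z$. (They are stated for the
basis $C'$. The ring automorphism with $q\mapsto-q^{-1}$ that fixes every $T_w$
converts them to this form.)

The $\chi_\nu$ span a polynomial ring over $\mathbb Z$ in the fundamental
characters $\chi_{\varpi_i}$. Let $\varepsilon$ be the homomorphism from this
ring to $\mathbb Z$ that sends every $\chi_{\varpi_i}$ to~$0$. The ring is
graded by weights modulo roots, so $\varepsilon(\chi_\nu)=0$ unless
$t_{-\nu}\in W$. The submodule $\sum_i\chi_{\varpi_i}M_e$ has the bar-invariant
basis
\[
k_x=C_x-\varepsilon(\chi_\nu)C_z\qquad(x=zt_{-\nu},\ \nu\ne0),
\]
and each $k_x$ lies in a single summand $\pi M$. So the $k_x$ with $x\in W$ form
a basis of a bar-stable submodule $N$ of~$M$.

The primitive elements of $W$ form an ideal $\sI$, since the box is convex and
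contains~$A_0$. If $x\in D_J\setminus\sI$ and $sx\in\sI$, then $x^{-1}A_0$
adjoins the box. So $\nu$ is a fundamental weight and $k_x=C_x$. By
Lemma~\ref{lem:quot}, $(\sI,J)$ is a $W\!$-graph ideal. For the highest root
$\nu=\varpi_1+\varpi_n$ we have $\chi_\nu=\chi_{\varpi_1}\chi_{\varpi_n}-1$.
Hence $\varphi(C_{t_{-\nu}})=-b_1$, and Proposition~\ref{prop:crit}\,(c) fails.
\end{proof}

We can now determine the groups to which Nguyen's conjecture extends.

\begin{thr}\label{thm:all}
Let $(W,S)$ be a Coxeter system of finite rank. Every $W\!$-graph ideal is
strong if and only if each irreducible component of $W$ has type $A_n$, or type
$I_2(p)$ with $p$ prime.
\end{thr}

\begin{proof}
Sufficiency is Theorem~\ref{thm:A}. Conversely, suppose that every $W\!$-graph
ideal is strong. By Lemma~\ref{lem:ind} the same holds in every standard
parabolic subgroup, so we may assume that $W$ is irreducible. By
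Proposition~\ref{prop:dih}, every edge label of the Coxeter diagram is an odd
prime. This settles the case of rank at most~$2$.

Let the rank be at least $3$. An edge with label at least $5$ would lie in a
connected subdiagram with three nodes. Such a subdiagram is a triangle, which
is excluded by Proposition~\ref{prop:tri}, or a path, which is excluded by
Proposition~\ref{prop:H3} or Proposition~\ref{prop:path}. So every label
is~$3$. A shortest cycle in the diagram would give a parabolic subgroup of type
$\widetilde A_n$, contrary to Proposition~\ref{prop:aff}. So the diagram is a
tree. A branch node would give a parabolic subgroup of type $D_4$, contrary to
the first example of Section~\ref{sec:ex}. Hence the diagram is a path, and $W$
has type~$A_n$.
\end{proof}

\end{document}
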